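\documentclass[a4paper]{amsart}
\usepackage[top=2.5cm, left=1.8cm, right=1.8cm, foot=1.3cm, bottom=3.2cm]{geometry}
\usepackage{amssymb}
\usepackage{hyperref}

\title{A short proof of precompactness for homogeneous Einstein torus bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\g}{\mathfrak{g}}
\renewcommand{\a}{\mathfrak{a}}
\renewcommand{\t}{\mathfrak{t}}
\renewcommand{\k}{\mathfrak{k}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\G}{\mathsf{G}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\K}{\mathsf{K}}
\renewcommand{\H}{\mathsf{H}}
\newcommand{\N}{\mathsf{N}}
\newcommand{\SU}{\mathsf{SU}}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Gr}{Gr}

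\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{inttheorem}{\sc Theorem}
\renewcommand{\theinttheorem}{\Alph{inttheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\begin{abstract}
We give an elementary proof of the precompactness theorem of Krishnan, Wolff and Zarei for Einstein metrics on homogeneous torus bundles over a fixed base. Collapse is excluded by one inequality for a weighted sum of Ricci curvatures. It replaces both the Gap theorem and the theory of collapse with bounded curvature, and it gives all constants in closed form.
\end{abstract}
\maketitle

\section{Introduction}
A Riemannian metric $g$ is Einstein if its Ricci tensor is a constant multiple of $g$. On a compact homogeneous space, the invariant Einstein metrics are the positive solutions of an algebraic system (see \cite{Bes08,WZ86}), and a basic question is whether these solutions can degenerate. For a fixed space, compactness was proved by B\"ohm, Wang and Ziller \cite{BWZ04}. Graev \cite{Gra13} later found an algebraic proof for multiplicity-free isotropy representations.\smallskip

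In a given dimension, however, there can be infinitely many compact homogeneous spaces. The standard examples are the Aloff--Wallach spaces, which are circle bundles over the flag manifold of $\SU(3)$. Krishnan, Wolff and Zarei \cite{KWZ26} recently showed that Einstein metrics remain precompact along such families. The purpose of this article is to give a short proof of their theorem.\smallskip

We work in the setting of \cite{KWZ26}. Thus $\H\subsetneq\G$ are compact connected semisimple Lie groups, $\G/\H$ is simply connected and almost effective, $\A$ is a maximal torus of $\N_\G(\H)/\H$, and $0<\ell<a:=\dim\A$. Each subtorus $\tilde\A\subseteq\A$ of codimension $\ell$ gives an $\ell$-torus bundle $\G/\H\tilde\A\to\G/\H\A$. If connected subgroups $\tilde\A$ that are not closed are admitted too, the total spaces are in general only locally homogeneous, and the family is parametrized by a Grassmannian (see Section~\ref{subsec:moduli}). A $\G$-invariant metric on $\G/\H\tilde\A$ that is also right $\A$-invariant is called an \emph{$\A$-submersion metric}. The space is of \emph{submersion type} if it has no other $\G$-invariant metrics.

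\begin{inttheorem}[\cite{KWZ26}]\label{thm:A}
For $i\in\mathbb N$, let $g_i$ be an $\A$-submersion metric on a (locally) homogeneous $\ell$-torus bundle $\G/\H\tilde\A_i$, with $\Ric_{g_i}=g_i$. Then a subsequence of $(\G/\H\tilde\A_i,g_i)$ converges in the Grassmannian topology to a (locally) homogeneous torus bundle $(\G/\H\tilde\A_\infty,g_\infty)$, where $g_\infty$ is an $\A$-submersion metric with $\Ric_{g_\infty}=g_\infty$. In particular, this applies to every sequence of $\G$-invariant Einstein metrics with Einstein constant $1$ on spaces of submersion type.
\end{inttheorem}

This is the main theorem of \cite{KWZ26} in its general form \cite[Thm.~4.1]{KWZ26}, except that the terms of the sequence may now be locally homogeneous as well.\smallskip

The difficulty is to bound the induced metrics on the base from below. In \cite{KWZ26}, a Ricci bound is first turned into a sectional curvature bound by the Gap theorem of B\"ohm, Lafuente and Simon \cite{BLS19}. The lower bound is then extracted from the analysis of homogeneous collapse with bounded curvature in \cite{KPS26} (cf.~\cite{Ped19}). We replace both steps by the following inequality. Throughout, $Q$ denotes the negative of the Killing form of $\g$.

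\begin{inttheorem}\label{thm:B}
Let $\K$ be a closed subgroup of a compact semisimple Lie group $\G$, let $\n$ be the $Q$-orthogonal complement of $\k$ in $\g$, and let $g$ be a $\G$-invariant metric on $\G/\K$. Choose a $Q$-orthonormal basis $e_1,\dots,e_m$ of $\n$ that diagonalizes $g$, with eigenvalues $x_1\le\dots\le x_m$, and put $r_k:=\Ric_g(e_k,e_k)/x_k$. Then
\[
\sum_{k=1}^m 2^k\,r_k\;\ge\;\sum_{k=1}^m 2^k\,\frac{\kappa(e_k)}{x_k},
\]
where $\kappa(X):=\sum_\beta\|[Z_\beta,X]\|_Q^2$ for a $Q$-orthonormal basis $\{Z_\beta\}$ of $\k$.
\end{inttheorem}

The point is that the weight $2^k$ depends on the position of $x_k$ in the ordered list, and not on its size, so the weights stay bounded however $g$ degenerates. If no non-zero vector of $\n$ commutes with $\k$, then an upper Ricci bound gives a lower bound for $x_1$ at once.\smallskip

Theorem~\ref{thm:B} has several relatives. B\"ohm \cite{Boh15} used the positivity of the Ricci curvature in the direction of the largest eigenvalue to study the homogeneous Ricci flow. For certain quotients of $\mathsf{PU}(2^n)$, Fang \cite[Sec.~2.3]{Fan26} weights the Ricci eigenvalues by the metric eigenvalues, groups the terms into triples, and applies Schur's inequality. We group the terms in the same way, and our estimate for a single triple is modelled on the usual proof of Schur's inequality. We have not found the weights $2^k$, or the resulting bound, in the literature.\smallskip

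Let us outline the proof of Theorem~\ref{thm:A}. The Einstein equation bounds the Ricci curvature of the base from below and determines its scalar curvature. Theorem~\ref{thm:B} then bounds the base metric from below, Bishop's volume inequality bounds it from above, and the vertical Einstein equation transfers both bounds to the fibre. Apart from the use of Theorem~\ref{thm:B}, this scheme is that of \cite[Sec.~4]{KWZ26}. The last step is shorter here, because for our choice of $Q$ the vertical equation is a convex combination. This removes the need for the product splitting and the bracket estimates of \cite[Sec.~3.2]{KWZ26}, and for the resulting case distinction. Beyond basic Lie theory, we quote only the formula for the Ricci tensor of a homogeneous space and Bishop's inequality.\smallskip

Section~\ref{sec:comp} recalls these two facts and proves Theorem~\ref{thm:B}. Section~\ref{sec:bundles} describes the torus bundles and their Ricci curvature. The uniform estimates and the proof of Theorem~\ref{thm:A} are in Section~\ref{sec:estimates}.

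\section{Ricci curvature of compact homogeneous spaces}\label{sec:comp}
Let $\G/\K$, $\n$ and $Q$ be as in Theorem~\ref{thm:B}. We identify a $\G$-invariant metric $g$ with an $\Ad(\K)$-invariant inner product on $\n$, and we extend it to a symmetric bilinear form on $\g$ with kernel $\k$. Let $\{X_i\}$ be a $g$-orthonormal basis of $\n$. Since $\g$ is unimodular, \cite[Cor.~7.38]{Bes08} gives, for $X\in\n$,
\begin{equation}\label{eq:ric}
\Ric_g(X,X)=\frac12\,Q(X,X)-\frac12\sum_i\|[X,X_i]\|_g^2+\frac14\sum_{i,j}g([X_i,X_j],X)^2.
\end{equation}
This formula comes from a local computation with Killing fields, so it also holds on the locally homogeneous spaces of Section~\ref{sec:bundles}.\smallskip

We will use Bishop's inequality \cite[Ch.~11]{BC64} in the following form. If $(M,g)$ is a closed connected manifold of dimension $m\ge2$ with $\Ric_g\ge g$, then $\vol_g(M)\le\omega_m$, where $\omega_m$ is the volume of the round $m$-sphere of radius $\sqrt{m-1}$.

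\begin{proof}[Proof of Theorem~\ref{thm:B}]
The numbers $c_{ijk}:=Q([e_i,e_j],e_k)$ are skew-symmetric in all three indices. Since $\ad e_k$ is $Q$-skew, $1=Q(e_k,e_k)=-\tr(\ad e_k)^2$ is the sum of the squares of its matrix entries in the basis $\{Z_\beta\}\cup\{e_i\}$. The $\k\times\k$ block vanishes, and each of the two mixed blocks contributes $\kappa(e_k)$. Hence (cf.~\cite[Lem.~1.5]{WZ86})
\[
1=2\kappa(e_k)+\sum_{i,j}c_{ijk}^2.
\]
Apply \eqref{eq:ric} with $X_i=e_i/\sqrt{x_i}$ and $X=X_k$, symmetrize the middle term in $i,j$, and insert the last identity. This gives the well-known expression
\[
r_k=\frac1{2x_k}+\frac14\sum_{i,j}c_{ijk}^2\,\frac{x_k^2-x_i^2-x_j^2}{x_ix_jx_k}
=\frac{\kappa(e_k)}{x_k}+\frac14\sum_{i,j}c_{ijk}^2\,\frac{x_k^2-(x_i-x_j)^2}{x_ix_jx_k}.
\]
Only triples of distinct indices contribute. Multiplying by $2^k$, summing over $k$ and collecting the six terms that belong to each triple, we obtain
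\begin{equation}\label{eq:triples}
\sum_k2^k\Big(r_k-\frac{\kappa(e_k)}{x_k}\Big)=\frac12\sum_{i<j<k}\frac{c_{ijk}^2}{x_ix_jx_k}\,\big(2^ip+2^jq+2^ks\big),
\end{equation}
where, for the triple $i<j<k$,
\[
p:=x_i^2-(x_k-x_j)^2,\qquad q:=x_j^2-(x_k-x_i)^2,\qquad s:=x_k^2-(x_j-x_i)^2.
\]
From $0<x_i\le x_j\le x_k$ we get
\[
s>0,\qquad p+s=2x_j(x_i+x_k-x_j)>0,\qquad q+s=2x_i(x_j+x_k-x_i)>0.
\]
Since $2^k>2^i+2^j$, it follows that
\[
2^ip+2^jq+2^ks=2^i(p+s)+2^j(q+s)+(2^k-2^i-2^j)\,s>0.
\]
Thus the right-hand side of \eqref{eq:triples} is non-negative.
\end{proof}

\section{Homogeneous torus bundles}\label{sec:bundles}
From now on, $\G$, $\H$, $\A$ and $\ell$ are as in the introduction. As $\h$ is semisimple, the Lie algebra of $\N_\G(\H)/\H$ is identified with the centralizer $\m_0$ of $\h$ in $\g$, and $\a$ is a maximal abelian subalgebra of $\m_0$. The group $\K:=\H\A$ is compact and connected, and $\a$ is central in its Lie algebra $\k=\h\oplus\a$. We keep the notation $\n$, $m=\dim\n$ and $\kappa$ for the base $\G/\K$. Note that $m\ge2$, since a non-zero element of $\a$ acts on $\n$ by a non-zero skew-symmetric map.\smallskip

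If $X\in\n$ commutes with $\k$, then $X$ lies in $\m_0$ and commutes with $\a$. By maximality, $X\in\a\cap\n=0$. Therefore
\begin{equation}\label{eq:kappa}
\kappa_0:=\min\{\kappa(X)\mid X\in\n,\ \|X\|_Q=1\}>0.
\end{equation}

\subsection{The Grassmannian topology}\label{subsec:moduli}
For $\tilde\a\in\Gr_{a-\ell}(\a)$, let $\tilde\A\subseteq\A$ be the corresponding connected subgroup, and let $\t$ be the $Q$-orthogonal complement of $\tilde\a$ in $\a$. If $\tilde\A$ is not closed, then $\G/\H\tilde\A$ stands for the local factor space (see \cite[Prop.~6.1]{Ped20}). In either case, a $\G$-invariant metric on $\G/\H\tilde\A$ is an $\Ad(\H\tilde\A)$-invariant inner product on $\t\oplus\n$. As before, we regard it as a form on $\g$, with kernel $\h\oplus\tilde\a$. We say that $(\G/\H\tilde\A_i,g_i)$ converges to $(\G/\H\tilde\A_\infty,g_\infty)$ in the \emph{Grassmannian topology} if $\tilde\a_i\to\tilde\a_\infty$ in $\Gr_{a-\ell}(\a)$ and $g_i\to g_\infty$ as forms on $\g$. Remark~\ref{rem:convergence} compares this with the formulation in \cite{KWZ26}.

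\subsection{Submersion metrics}
The $\A$-submersion metrics on $\G/\H\tilde\A$ are the $\Ad(\K)$-invariant inner products $g$ on $\t\oplus\n$. For such a metric, $\t$ and $\n$ are $g$-orthogonal, because $\K$ acts trivially on $\t$ and, by \eqref{eq:kappa}, fixes no non-zero vector of $\n$. Moreover, $\check g:=g|_\n$ is a $\G$-invariant metric on the compact base $\G/\K$. The next lemma is a case of O'Neill's formulae (see \cite[Prop.~9.36]{Bes08}). We derive it from \eqref{eq:ric}, so that it covers locally homogeneous total spaces too.

\begin{lemma}\label{lem:oneill}
Let $g$ be an $\A$-submersion metric and $\{X_i\}$ a $g$-orthonormal basis of $\n$. For $U\in\t$ and $X\in\n$,
\begin{align}
\Ric_g(U,U)&=\frac14\sum_{i,j}g([X_i,X_j]_\t,U)^2,\label{eq:vertical}\\
\Ric_g(X,X)&=\Ric_{\check g}(X,X)-\frac12\sum_i\|[X,X_i]_\t\|_g^2.\label{eq:horizontal}
\end{align}
\end{lemma}
\begin{proof}
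Let $\{U_\alpha\}$ be a $g$-orthonormal basis of $\t$, and use the basis $\{U_\alpha\}\cup\{X_i\}$ in \eqref{eq:ric}. The map $\ad U$ vanishes on $\k$ and is a $g$-skew endomorphism of $\n$. Thus $Q(U,U)=-\tr(\ad U)^2=\sum_i\|[U,X_i]\|_g^2$, and the first two terms of $\Ric_g(U,U)$ cancel. In the third term, brackets involving some $U_\alpha$ lie in $\n$ and do not contribute. This proves \eqref{eq:vertical}.

Next, subtracting \eqref{eq:ric} for $\check g$ from \eqref{eq:ric} for $g$ gives
\[
\Ric_g(X,X)-\Ric_{\check g}(X,X)=-\frac12\sum_i\|[X,X_i]_\t\|_g^2-\frac12\sum_\alpha\|[X,U_\alpha]\|_g^2+\frac12\sum_{\alpha,i}g([U_\alpha,X_i],X)^2.
\]
The last two sums cancel, since each $\ad U_\alpha$ is $g$-skew on $\n$.
\end{proof}

\section{Uniform estimates and precompactness}\label{sec:estimates}
Define two positive constants, both independent of $\tilde\A$, by
\[
\varepsilon:=\frac{\kappa_0}{2^{m-1}(m+2\ell)},\qquad C:=\frac{1}{\varepsilon^{m-1}}\Big(\frac{\omega_m}{\vol_Q(\G/\K)}\Big)^2.
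\]

\begin{proposition}\label{prop:bounds}
Every $\A$-submersion metric $g$ on $\G/\H\tilde\A$ with $\Ric_g=g$ satisfies
\[
\varepsilon\,Q\le g\le C\,Q\quad\text{on }\n,\qquad\qquad 4\varepsilon^2\,Q\le g\le4C^2\,Q\quad\text{on }\t.
\]
\end{proposition}
\begin{proof}
By \eqref{eq:horizontal} we have $\Ric_{\check g}\ge\check g$. Taking traces in \eqref{eq:vertical} and \eqref{eq:horizontal} gives
\[
\ell=\frac14\sum_{i,j}\|[X_i,X_j]_\t\|_g^2,\qquad \scal_{\check g}=m+\frac12\sum_{i,j}\|[X_i,X_j]_\t\|_g^2=m+2\ell.
\]
Let $e_k$, $x_k$ and $r_k$ be as in Theorem~\ref{thm:B}, for the metric $\check g$ on $\G/\K$. The $r_k$ are positive with sum $m+2\ell$, so Theorem~\ref{thm:B} and \eqref{eq:kappa} yield
\[
\frac{2\kappa_0}{x_1}\le\sum_k2^kr_k\le2^m(m+2\ell),
\]
that is, $x_1\ge\varepsilon$. By Bishop's inequality,
\[
\varepsilon^{m-1}x_m\le x_1\cdots x_m=\Big(\frac{\vol_{\check g}(\G/\K)}{\vol_Q(\G/\K)}\Big)^2\le\Big(\frac{\omega_m}{\vol_Q(\G/\K)}\Big)^2,
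\]
that is, $x_m\le C$.\smallskip

Now let $U\in\t$ be a $Q$-unit eigenvector of $g|_\t$, with eigenvalue $y$. Then $\Ric_g(U,U)=y$ and $g(\cdot,U)=y\,Q(\cdot,U)$, so \eqref{eq:vertical} becomes
\[
\frac4y=\sum_{i,j}\frac{Q([U,e_i],e_j)^2}{x_ix_j}.
\]
The numerators add up to $-\tr(\ad U)^2=Q(U,U)=1$. Thus $4/y$ is a convex combination of the numbers $1/(x_ix_j)$, and $4\varepsilon^2\le y\le4C^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
Choose $Q$-orthonormal bases of $\t_i\oplus\n$ that diagonalize $g_i$. After passing to a subsequence, the subspaces $\tilde\a_i$ converge to some $\tilde\a_\infty$, and these bases converge to a $Q$-orthonormal basis of $\t_\infty\oplus\n$. By Proposition~\ref{prop:bounds}, we may also assume that the eigenvalues converge to positive numbers. Then $g_i$ converges to a form $g_\infty$ with kernel $\h\oplus\tilde\a_\infty$ that is positive definite on $\t_\infty\oplus\n$. As a limit of $\Ad(\K)$-invariant forms, $g_\infty$ is $\Ad(\K)$-invariant, so it is an $\A$-submersion metric on $\G/\H\tilde\A_\infty$.

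After normalization, the chosen bases are $g_i$-orthonormal and converge to a $g_\infty$-orthonormal basis. The right-hand side of \eqref{eq:ric} is a polynomial in the form $g$, the basis vectors and $X$. Hence, if $X\in\t_\infty\oplus\n$ and $X^{(i)}$ is its $Q$-orthogonal projection to $\t_i\oplus\n$, then
\[
\Ric_{g_\infty}(X,X)=\lim_{i\to\infty}\Ric_{g_i}(X^{(i)},X^{(i)})=\lim_{i\to\infty}g_i(X^{(i)},X^{(i)})=g_\infty(X,X).\qedhere
\]
\end{proof}

\begin{remark}\label{rem:convergence}
In \cite[Rem.~3.11]{KWZ26}, convergence is expressed using an arbitrary biinvariant background metric. One asks that $\Ad(\K)$-irreducible decompositions diagonalizing $g_i$ converge, and that the coefficients of $g_i$ have positive limits. This follows from our statement along a further subsequence. Indeed, the forms $g_i$ and $g_\infty$ on $\g$ do not depend on the background and have the same rank, so the non-zero eigenvalues of $g_i$ tend to those of $g_\infty$. The summands subconverge by compactness of Grassmannians, as do orthonormal frames of $\t_i$. The limit summands are invariant and mutually orthogonal, and they diagonalize $g_\infty$. They are irreducible because the number of summands in an irreducible decomposition of $\g/\k$ is fixed.
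\end{remark}

\end{document}
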